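# Roots of unity and the Floer cohomology of Smith's homogeneous Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that the Lagrangian $\mathrm{PSU}(N-1)\subset(\mathbb{CP}^{N-2})^N$ has non-zero Floer cohomology for some coefficient ring, relative spin structure and local system exactly when $N$ is a prime power or twice a prime power. He also proved that it is never displaceable. We deduce both theorems from one lemma of linear algebra about a cyclic permutation of the factors, without classifying or counting any holomorphic disc. An independent final section gives a short proof of Smith's general formula for the closed–open map.

## 1. Introduction

Fix $N\ge3$ and put $n=N-1$. The group $\mathrm{PSU}(n)$ acts diagonally on $X=(\mathbb{CP}^{n-1})^N$, where all factors carry the same Fubini–Study form. The zero set $L$ of the moment map is a free orbit and a monotone Lagrangian.

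**Theorem A** (Smith [S, Theorem 1]).

1. *For every coefficient ring $R$, relative spin structure and local system, $HF^*(L,L;R)=0$ unless $N=p^r$ or $N=2p^r$ for a prime $p$ and some $r\ge1$.*
2. *If $R$ is a field of characteristic $p$ and $N=p^r$ or $2p^r$, then $HF^*(L,L;R)\cong H^*(L;R)$ for some relative spin structure and the trivial local system.*

**Theorem B** (Smith [S, Theorem 2]). *For every $N$, no Hamiltonian diffeomorphism displaces $L$ from itself.*

### Previous work

The only proof of Theorem A known to me is Smith's.

For part 1, he proves a general formula for the closed–open map on invariant subvarieties [S, §3 and Appendix A]. He then computes the classes of degeneracy loci of each codimension up to $N-2$, classifies the axial discs through them, and solves the resulting symmetric-function identities [S, §§5.2–5.4].

For part 2 and Theorem B, he lets $S_N$ act on the Oh spectral sequence and uses the representation theory of the coinvariant algebra [S, §§4, 5.5–5.8].

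The later paper [S2] treats $N=3$ using Gysin sequences and quilts. It also proves a prime-power criterion for Lagrangian copies of $\mathrm{PSU}(n)$ with minimal Maslov number at least $2n$. That criterion does not apply to $L$, whose minimal Maslov number is $2$.

### What is new

The theorems are Smith's, and the proof is new. The Floer complex of $L$ depends on $N$ weights $t_1,\dots,t_N$. Suppose that $m$ of them equal $\tau$, and that $\zeta$ is a primitive $m$th root of unity. Lemma 3 says:

> The deformation $t_j=\tau+\zeta^j\varepsilon$ of these $m$ weights is trivial modulo $\varepsilon^m$.

With $\tau=0$ and $m=N$, this gives non-vanishing. With $\tau=\pm1$ it gives vanishing: if Floer cohomology is non-zero, a weight repeated $m$ times must be an $m$-fold root of one explicit polynomial, and differentiating that polynomial restricts $N$.

This removes the higher-codimension subvarieties, the axial discs with their transversality and orientations, the symmetric-function identities, and the coinvariant algebra. No result of [S] is assumed.

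I do borrow ideas from [S]: the divisors $D_j$ below, the action of permutations on the weights, the choice of $N$th roots of unity as weights, and the use of semicontinuity to pass to characteristic $p$. The action of symmetries on the pearl complex goes back to [BC1, §5.8], and a first-order cyclic argument for the Clifford torus appears in [S, §4.3].

Sections 2–6 prove Theorems A and B. They do not need the closed–open formula [S, Theorem 3]. Since that formula is of independent interest, Section 7 gives a short proof of it too.

## 2. The topology of $(X,L)$

Let $H_j\in H^2(X;\mathbb Z)$ be the hyperplane class of the $j$th factor, and put
$$D_j=\{([z_1],\dots,[z_N]):\det(z_1,\dots,\widehat{z_j},\dots,z_N)=0\}.$$
This is an irreducible divisor, Poincaré dual to $\sum_{i\ne j}H_i$. The group $S_N$ acts on $X$ by permuting the factors. It preserves $L$ and permutes the $D_j$.

**Lemma 1.**

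1. *$L$ is a free $\mathrm{PSU}(n)$-orbit disjoint from the $D_j$. Each $\sigma\in S_N$ restricts to a diffeomorphism of $L$ isotopic to the identity.*
2. *$H_2(X,L;\mathbb Z)$ has a basis $A_1,\dots,A_N$ with $A_i\cdot D_j=\delta_{ij}$, permuted by $S_N$. The $A_j$ have Maslov index $2$ and all have the same boundary in $H_1(L;\mathbb Z)$. A line in the $j$th factor has class $\sum_{i\ne j}A_i$.*

*Proof.* Represent a point of $X$ by an $n\times N$ matrix $Z$ with unit columns. It lies in $L$ exactly when $ZZ^*=\frac Nn I$. Equivalently, $Z^*Z=\frac Nn(I-ww^*)$ for a unit vector $w$. The diagonal entries give $|w_j|^2=1/N$. After changing phases, the columns therefore have the Gram matrix of a regular simplex. So $L$ is one orbit, and any $n$ columns are independent.

Put $D=\bigcup D_j$. Then $X\setminus D$ is the space of projective frames, on which $\mathrm{PGL}(n,\mathbb C)$ acts simply transitively. Hence the orbit $L$ is free, and $L\hookrightarrow X\setminus D$ is a homotopy equivalence. A permutation commutes with $\mathrm{PSU}(n)$, so it acts on $L\cong\mathrm{PSU}(n)$ by a right translation. The group is connected, which proves part 1.

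By Lefschetz duality, $H_2(X,L)=H_2(X,X\setminus D)$ is the top cohomology of $D$. This is $\mathbb Z^N$, with coordinates the intersection numbers with the $D_j$. That gives the basis and the class of a line.

Since $H_1(L)=\mathbb Z/n$, the class $nA_j$ comes from $H_2(X)$. There the Maslov index $\mu$ equals $2c_1(X)$, and $c_1(X)=n\sum H_j$ is dual to $\sum D_j$. So $\mu(A_j)=2$. Finally, the boundaries agree because $S_N$ acts trivially on $H_1(L)$. ∎

If $k$ is a field in which $n\ne0$, the covering $\mathrm{SU}(n)\to L$ induces an isomorphism on cohomology with coefficients in $k$. Thus
$$H^*(L;k)=\textstyle\bigwedge(x_3,x_5,\dots,x_{2N-3}),\qquad \dim H^*(L;k)=2^{N-2}.\tag{1}$$

## 3. Standard Floer theory

Fix an orientation and a spin structure on the Lie group $L$. By Lemma 1, $S_N$ preserves both.

For $A\in H_2(X,L)$ write $t^A=\prod_jt_j^{A\cdot D_j}$, where $\deg t_j=2$. Let $\Lambda^+\subset\mathbb Z[t_1^{\pm1},\dots,t_N^{\pm1}]$ be the subring spanned by $1$ and the monomials of positive degree. The *classical limit* sets all the latter to zero.

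We use the following general facts about monotone Lagrangians, written cohomologically. See [BC1] and [BC2, §2 and Appendix A], and also [Z].

**(F1) The pearl complex.** Generic auxiliary data, including a Morse function on $L$ with a single minimum, give a graded complex $(C,d)$. It is free over $\Lambda^+$ on the critical points, and $d$ counts pearly trajectories of class $A$ with weight $t^A$. The product and the comparison maps between different data are also defined over $\Lambda^+$ at chain level. In the classical limit these structures become their Morse counterparts.

For a homomorphism $\rho:\Lambda^+\to B$ to a commutative ring, put $C_\rho=C\otimes_\rho B$ and $HF_\rho=H(C_\rho)$. This is a $B$-algebra, naturally in $B$, whose unit is represented by the minimum.

**(F2) The closed–open map.** There is a unital algebra homomorphism $\mathcal{CO}:QH^*(X;\Lambda^+)\to H(C)$.

**(F3) The divisor formula.** For $\mu(A)=2$, let $n_A\in\mathbb Z$ count the pseudoholomorphic discs of class $A$ through a generic point of $L$. It is independent of the generic almost complex structure. If $Y$ is a cycle of real codimension two disjoint from $L$, then
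$$\mathcal{CO}(\mathrm{PD}[Y])=\sum_{\mu(A)=2}(A\cdot Y)\,n_A\,t^A.$$
This is the Auroux–Kontsevich–Seidel computation; see [A, §6] and [Sh, Lemma 2.7] for the first Chern class. The argument is the same for any $Y$. There is no classical term because $Y$ misses $L$. For degree reasons, the only other terms come from single index $2$ discs through the minimum, and each is counted with its intersection number with $Y$.

**(F4) Signs and displaceability.** Relative spin structures form a torsor over $H^2(X,L;\mathbb Z/2)$. Changing the structure by $\beta$ multiplies contributions of class $A$ by $(-1)^{\langle\beta,A\rangle}$ [FOOO, Proposition 8.1.16]. So the usual pearl complexes, with Novikov variable $T$ of degree $2$, are given by
$$t_j\mapsto e_jT,\qquad e_j=\pm1,$$
and every choice of signs occurs. If $HF_\rho\ne0$ for a graded $\rho$ with all $\rho(t_j)$ invertible, then $L$ is non-displaceable.

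**Lemma 2.** *There are $c\in\mathbb Z$ and $s\in H(C)$ such that, in $H(C)$,*
$$t_j\,(s-ct_j)^n=t_1\cdots t_N\qquad(1\le j\le N).\tag{2}$$

*Proof.* Suppose $n_A\ne0$. By Gromov compactness, $A$ contains a disc that is holomorphic for the standard complex structure. (No bubbling occurs, since $\mu(A)=2$ and non-constant spheres have index at least $2n\ge4$.) The integers $A\cdot D_j$ are then non-negative and sum to $1$, so $A$ is one of the $A_j$. By symmetry, $c=n_{A_j}$ is independent of $j$.

Put $s=\mathcal{CO}(H_1+\dots+H_N)$. Applying (F3) to $D_j$ gives $\mathcal{CO}(H_j)=s-ct_j$. The quantum relation of the $j$th factor is $H_j^n=\prod_{i\ne j}t_i$. Apply $\mathcal{CO}$ and multiply by $t_j$. ∎

We will not need the value of $c$.

## 4. Cyclic deformations are trivial

**Lemma 3.** *Let $k$ be a field containing a primitive $m$th root of unity $\zeta$. Put $B=k[\varepsilon]/(\varepsilon^m)$, and let $\theta$ be the $k$-algebra automorphism $\varepsilon\mapsto\zeta\varepsilon$. Suppose that $\rho:\Lambda^+\to B$ and $\sigma\in S_N$ satisfy $\rho\circ\sigma=\theta\circ\rho$. Then there is an isomorphism of complexes of $B$-modules*
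$$C_\rho\cong(C_\rho/\varepsilon C_\rho)\otimes_kB$$
*which is the identity modulo $\varepsilon$. In particular, $HF_\rho$ is free over $B$, and every cocycle modulo $\varepsilon$ lifts to a cocycle of $C_\rho$.*

*Proof.* The symplectomorphism $\sigma$ carries pearly trajectories of class $A$ to trajectories of class $\sigma_*A$ for the transported auxiliary data. It preserves their signs. Composing with a comparison map gives a degree zero chain map $C\to C$, semilinear with respect to the action of $\sigma$ on $\Lambda^+$. By hypothesis, this induces a $\theta$-semilinear chain map $\Psi:C_\rho\to C_\rho$.

For a critical point $x$, write "lower" for any $B$-linear combination of critical points of index less than that of $x$. The grading of $C$ gives
$$dx=d_0x+\text{lower},\qquad \Psi x=\Psi_0x+\text{lower}.$$
Here $d_0$ is the Morse differential and $\Psi_0$ is the Morse chain map induced by $\sigma|_L$.

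By Lemma 1, $\Psi_0$ induces the identity on $H^*(L;k)$. So $\Psi_0-1=d_0h+hd_0$ for a map $h$ of degree $-1$ on the Morse complex over $k$. Extend $h$ to $C_\rho$ $\theta$-semilinearly, and put $\Phi=\Psi-dh-hd$. This is a $k$-linear chain map satisfying
$$\Phi(\varepsilon^ix)=\zeta^i\varepsilon^ix+\text{lower}.$$

Thus $\Phi$ is triangular. Its only eigenvalue on $C_\rho/\varepsilon C_\rho$ is $1$. Its eigenvalues on $\varepsilon C_\rho$ are $\zeta,\dots,\zeta^{m-1}$, none of which is $1$. Hence the generalised $1$-eigenspace $V$ is a subcomplex that maps isomorphically onto $C_\rho/\varepsilon C_\rho$. The chain map $V\otimes_kB\to C_\rho$ is a map of free $B$-modules and an isomorphism modulo $\varepsilon$, so it is an isomorphism. ∎

## 5. Non-vanishing

**Proof of Theorem B.** Let $\zeta=e^{2\pi i/N}$, and define $\rho:\Lambda^+\to\mathbb C[T]$ by $t_j\mapsto\zeta^jT$. Then $C_\rho$ is non-negatively graded, and $C_\rho/TC_\rho$ is the Morse complex.

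Apply Lemma 3 to $C_\rho/T^NC_\rho$, with $\varepsilon=T$, $m=N$ and $\sigma(t_j)=t_{j+1}$. Every Morse cocycle of degree $i$ then has a lift $z\in C_\rho$ with $dz\in T^NC_\rho$. We may take $z$ homogeneous of degree $i$. If $i\le2N-3$, then $dz=0$, because $T^NC_\rho$ lies in degrees at least $2N$.

By (1), the ring homomorphism $HF_\rho\to H^*(L;\mathbb C)$ is therefore onto. The long exact sequence of
$$0\to C_\rho\xrightarrow{\,T\,}C_\rho\to C_\rho/TC_\rho\to0$$
shows that $T$ acts injectively on $HF_\rho$, with cokernel $H^*(L;\mathbb C)$. A finitely generated graded $\mathbb C[T]$-module without $T$-torsion is free, so
$$HF_\rho\cong H^*(L;\mathbb C)\otimes\mathbb C[T].\tag{3}$$
This remains non-zero after inverting $T$, and (F4) finishes the proof. ∎

**Proof of Theorem A(2).** Set $T=1$ in the complex above. By (3), the resulting cohomology has dimension $2^{N-2}$. The differential is now a square matrix over $\mathbb Z[\zeta]$. Reduce it modulo a maximal ideal containing $p$. Its rank cannot increase, so the reduced complex has cohomology of dimension at least $2^{N-2}$.

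Since $N$ divides $2p^r$, the reduction $\bar\zeta$ satisfies $(\bar\zeta^2-1)^{p^r}=0$, so $\bar\zeta=\pm1$. By (F4), the reduced matrix is the pearl differential for the relative spin structure with signs $e_j=\bar\zeta^{\,j}$. As $p\nmid n$, equation (1) gives
$$\dim_RHF^*(L,L;R)\ge2^{N-2}=\dim_RH^*(L;R).$$
The Oh spectral sequence $H^*(L;R)\Rightarrow HF^*(L,L;R)$ gives the reverse inequality. The spectral sequence therefore degenerates, so the isomorphism also holds in graded form over $R[T^{\pm1}]$. ∎

## 6. Vanishing

We first work over a field. We obtain exactly Smith's list of possible characteristics and signs [S, §5.4].

**Proposition 4.** *Let $k$ be an algebraically closed field of characteristic $p\ge0$. Define $e:\Lambda^+\to k$ by $t_j\mapsto e_j\in\{\pm1\}\subset k$. If $HF_e\ne0$, then one of the following holds:*

- *(i) $N=p^r$, and all the $e_j$ are equal;*
- *(ii) $N=2p^r$ with $p$ odd, and each sign occurs $p^r$ times;*
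- *(iii) $N=3$, $p=5$, and both signs occur.*

*Proof.* Let $\lambda\in k$ be an eigenvalue of multiplication by $s$ on $HF_e$. Put $P=e_1\cdots e_N\ne0$ and
$$F(x)=x(\lambda-cx)^n-P\in k[x].$$

**Claim.** *If a value $\tau$ occurs at least $m$ times among the $e_j$, and $m\ne0$ in $k$, then $(x-\tau)^m$ divides $F$.*

Relabel so that $e_1=\dots=e_m=\tau$. Choose a primitive $m$th root of unity $\zeta\in k$, and define $\rho:\Lambda^+\to B=k[\varepsilon]/(\varepsilon^m)$ by the invertible weights
$$t_j\mapsto\tau+\zeta^j\varepsilon\quad(j\le m),\qquad t_j\mapsto e_j\quad(j>m).$$
Lemma 3 applies with $\sigma=(1\,2\,\cdots\,m)$, so $HF_\rho$ is free over $B$. The product of the weights is still $P$, because
$$\prod_{j=1}^m(\tau+\zeta^j\varepsilon)=\tau^m-(-\varepsilon)^m=\tau^m.$$

With indeterminates $S$ and $y$, expand
$$(\tau+y)(S-c\tau-cy)^n-P=\sum_iG_i(S)\,y^i.$$
Then (2) says that $\sum_{i<m}\zeta^{ij}\varepsilon^iG_i(s)=0$ in $HF_\rho$ for $j=1,\dots,m$. The Vandermonde matrix $(\zeta^{ij})$ is invertible, so $\varepsilon^iG_i(s)=0$ for every $i<m$.

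In a free $B$-module, an element killed by $\varepsilon^i$ with $i<m$ is divisible by $\varepsilon$. Hence $G_i(s)$ maps to zero in $HF_e$, and so $G_i(\lambda)=0$ for $i<m$. Since $F(\tau+y)=\sum_iG_i(\lambda)y^i$, this proves the Claim.

Taking $m=1$ shows that every $e_j$ is a root of $F$. Now compute
$$F'(x)=(\lambda-cx)^{n-1}(\lambda-Ncx).$$
The factor $\lambda-cx$ is non-zero at every root of $F$, because $P\ne0$. There are two cases.

*Case 1: $\lambda-Ncx$ is the zero polynomial.* Then $\lambda=0$, so $c\ne0$ in $k$, so $N=0$ in $k$. Write $N=qM$ with $q=p^r$, $r\ge1$ and $p\nmid M$. The polynomial $F=(-c)^nx^N-P$ has $M$ distinct roots, each of multiplicity exactly $q$.

By the Claim with $m=q+1$, no value occurs more than $q$ times among the $e_j$. There are at most two values, so $M\le2$. If $M=1$, then $F$ has only one root and (i) holds. If $M=2$, then (ii) holds.

*Case 2: $\lambda-Ncx$ is not the zero polynomial.* Then $F$ has at most one multiple root, and no root of multiplicity three or more. Let the most frequent value $\tau$ occur $a\ge2$ times. One of $3$ and $4$ is non-zero in $k$, so the Claim gives $a\le3$. Hence $N\le6$, which is already enough for Theorem A.

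To complete the list, note that $a=3$ forces $p=3$. In particular $p\ne2$, since in characteristic $2$ we would have $a=N\ge3$. The Claim with $m=2$ now shows that $\tau$ is the multiple root and that $-\tau$ occurs at most once. Thus $\lambda=Nc\tau$, and $nc\tau=\lambda-c\tau\ne0$.

- If $a=3$, then $p=3$ and $N\le4$. Since $n\ne0$ in $k$, we get $N=3$, which falls under (i).
- If $a=2$, then $N=3$. The equation $F(\tau)=F(-\tau)$ reads $20c^2=0$, so $p=5$ and (iii) holds. ∎

**Proof of Theorem A(1).** Suppose $N$ is neither a prime power nor twice one. Let $e_j$ be the signs of the relative spin structure. Let $C'$ be the complex obtained from $C$ by $t_j\mapsto e_ju\in\mathbb Z[u^{\pm1}]$, where $\deg u=2$.

This is a $2$-periodic complex of finitely generated free abelian groups. By Proposition 4, it is acyclic after tensoring with any field. By the universal coefficient theorem it is acyclic over $\mathbb Z$. In particular, its unit is a coboundary.

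Now let $\mathscr F$ be any local system of $R$-modules. Its pearl complex is
$$C(\mathscr F)=\bigoplus_x\operatorname{End}_R(\mathscr F_x)[T^{\pm1}]\cdot x.$$
A trajectory acts on endomorphisms by $\phi\mapsto P_+\phi P_-^{-1}$, where $P_\pm$ are the parallel transports along its two sides.

Since $\pi_1(L)$ is abelian, monodromy around $-\partial A_1$ defines a parallel automorphism $U$ of $\mathscr F$. By Lemma 1, $\partial A=\frac{\mu(A)}2\partial A_1$ for every class $A$. So a trajectory of class $A$ sends $U^i$ to $U^{i+\mu(A)/2}$. Therefore
$$C'\to C(\mathscr F),\qquad u^ix\mapsto T^iU^i\cdot x,$$
commutes with the differentials and preserves the unit. The unit of $C(\mathscr F)$ is thus a coboundary, and Floer cohomology vanishes, whether or not we set $T=1$.

If $C(\mathscr F)$ is obstructed, [S] uses Konstantinov's central or monodromy subcomplex [K] instead. The map above lands in both, so the same argument applies. ∎

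This completes the proofs of Theorems A and B.

## 7. The closed–open formula

This section is independent of the preceding ones, and $(X,L)$ is now more general. A compact connected group $K$, with Lie algebra $\mathfrak k$, acts holomorphically on a compact Kähler manifold $X$. The orbit $L$ is a monotone Lagrangian with minimal Maslov number $N_L\ge2$. It carries a local system and, outside characteristic $2$, an orientation and a relative spin structure.

Following Evans–Lekili [EL], a disc is *axial* if it has the form $u(z)=e^{-i\xi\log z}u(1)$ with $\xi\in\mathfrak k$. Let $y\in L$ be the unique minimum of the Morse function.

**Theorem C** (Smith [S, Theorem 3]). *Let $Z\subset X$ be a $K$-invariant analytic subvariety of complex codimension $\ell$, disjoint from $L$. Suppose every non-constant holomorphic sphere has Chern number at least $\ell$. Then the holomorphic discs of index $2\ell$ with $u(0)\in Z$ and $u(1)=y$ are axial and finite in number, and*
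$$\mathcal{CO}(\mathrm{PD}[Z])=T^{2\ell/N_L}\sum_u\pm\operatorname{hol}(-\partial u)\cdot1_L.$$
*If $\dim K=\dim L$ and the spin structure comes from the trivialisation $TL=L\times\mathfrak k$, then all signs are $+$.*

As usual, the left side counts rigid pearly trajectories whose first disc sends $0$ to $Z$, for a small generic perturbation of the holomorphic curve equation. Let $\mathcal M$ be the space of parametrised discs, and let $\nu$ be the normal space to $Z$ at $u(0)$. The sign of a one-disc trajectory is the sign of the evaluation map
$$T_u\mathcal M\to\nu\oplus T_yL.\tag{4}$$

*Proof.* As in [EL] and [S], we use the sections given by the infinitesimal action. The simplification is to read everything off one exact sequence.

*The index bound.* Stratify $Z$ by iterated singular loci. The strata are $K$-invariant complex submanifolds. So for $q\in Z$, the subspace $\mathfrak k_{\mathbb C}\cdot q\subset T_qX$ has codimension at least $\ell$. Equality forces $q$ to be a smooth point of $Z$.

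Let $u$ be a holomorphic disc with $u(0)\in Z$. Choose $V\subset\mathfrak k$ mapping isomorphically onto $T_{u(1)}L$. Let $E\to\mathbb{CP}^1$ be the double of $(u^*TX,u^*TL)$. It has degree $\mu(u)$, and $H^0(E)$ and $H^1(E)$ are the complexified kernel and cokernel of the linearised operator [KL, §3]. The map $\xi\mapsto\xi\cdot u$ is an isomorphism at $1$, so it gives an exact sequence
$$0\to\mathcal O\otimes V_{\mathbb C}\xrightarrow{\ \varphi\ }E\to Q\to0,$$
where $Q$ is a torsion sheaf of length $\mu(u)$. The map $\varphi$ has corank at least $\ell$ at $0$, and by reflection also at $\infty$. Hence $\mu(u)\ge2\ell$.

*The case of equality.* If $\mu(u)=2\ell$, then $u(0)$ is a smooth point of $Z$, and $Q$ consists of $\nu$ at $0$ and its conjugate at $\infty$. Taking cohomology and real parts gives $H^1(E)=0$ and an exact sequence
$$0\to V\to T_u\mathcal M\to\nu\to0.$$
So $u$ is regular and (4) is an isomorphism. The section $izu'(z)\in T_u\mathcal M$ vanishes at $0$, so it equals $\xi\cdot u$ for some $\xi\in V$. Integrating this equation shows that $u$ is axial.

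*No bubbling.* Suppose a holomorphic sphere $v$ of Chern number $\ell$ has $v(0)\in Z$ and $v(1)\in L$. The same argument with $E=v^*TX$ shows that every section vanishing at $0$ comes from $V_{\mathbb C}$. Such a section is determined by its value at $1$. Hence $z(z-1)v'(z)=0$, so $v$ is constant. This contradicts $Z\cap L=\emptyset$.

Now consider a stable disc of index at most $2\ell$ that meets $Z$. A non-constant sphere component would use up all of the index, and so would meet both $Z$ and $L$. We have just excluded this. By the index bound, there is therefore exactly one non-constant component, and it is a disc of index $2\ell$.

By Gromov compactness, the discs in the theorem form a compact set, and this set is finite because (4) is an isomorphism. Compactness also shows that, for a small perturbation, the first disc of any contributing trajectory has index $2\ell$. The trajectory then has no further discs and ends at $y$. By the implicit function theorem, these trajectories correspond bijectively to the discs in the theorem, with the same signs and holonomies. This proves the formula.

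*Signs.* Suppose $V=\mathfrak k$, and put $W=\ker\varphi(0)\subset\mathfrak k_{\mathbb C}$. Then $\varphi$ identifies sections of $u^*TX$ with $\mathfrak k_{\mathbb C}$-valued functions having at most a simple pole at $0$, with residue in $W$. The boundary condition is $\mathfrak k$, trivialised as the spin structure prescribes. Thus
$$T_u\mathcal M=\{w/z+\xi+\bar wz:\ w\in W,\ \xi\in\mathfrak k\}\cong W\oplus\mathfrak k.$$

The orientation of [FOOO, Chapter 8] is defined by pinching off a sphere at $0$. Put $z=\delta z'$ and $w=\delta w'$, and let $\delta\downarrow0$. The section tends to $w'/z'+\xi$ on the sphere and to $\xi$ on the disc. So that orientation is the complex orientation of $W$ together with the orientation of $\mathfrak k$.

In these coordinates (4) is block triangular. Its diagonal blocks are a complex-linear isomorphism $W\to\nu$ and the identity of $\mathfrak k$, so its sign is $+$. ∎

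## References

[A] D. Auroux, *Mirror symmetry and T-duality in the complement of an anticanonical divisor*, J. Gökova Geom. Topol. 1 (2007).

[BC1] P. Biran and O. Cornea, *Quantum structures for Lagrangian submanifolds*, arXiv:0708.4221.

[BC2] P. Biran and O. Cornea, *Lagrangian topology and enumerative geometry*, Geom. Topol. 16 (2012); arXiv:1011.2271.

[EL] J. D. Evans and Y. Lekili, *Floer cohomology of the Chiang Lagrangian*, Selecta Math. 21 (2015).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/International Press, 2009.

[KL] S. Katz and C.-C. M. Liu, *Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc*, Adv. Theor. Math. Phys. 5 (2001).

[K] M. Konstantinov, *Higher rank local systems in Lagrangian Floer theory*, arXiv:1701.03624.

[Sh] N. Sheridan, *On the Fukaya category of a Fano hypersurface in projective space*, Publ. Math. IHÉS 124 (2016).

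[S] J. Smith, *Discrete and continuous symmetries in monotone Floer theory*, Selecta Math. 26 (2020), article 47; arXiv:1703.05343.

[S2] J. Smith, *A monotone Lagrangian casebook*, Algebr. Geom. Topol. 21 (2021), 2273–2312; arXiv:1905.04005.

[Z] F. Zapolsky, *The Lagrangian Floer–quantum–PSS package and canonical orientations in Floer theory*, arXiv:1507.02253.
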